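\documentclass{amsart}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}
\title[A Levi-flat helicoid in the ball]
{A Levi-flat helicoid in the ball which is a determining set
for pluriharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Forstneri\v c's theorem that a three-ball in a
real analytic Levi-flat hypersurface can be a determining set for
pluriharmonic functions. The example is an explicit helicoid in a round
ball of $\C^2$.
\end{abstract}

\maketitle

\section{The main result}
A real hypersurface in $\C^2$ is called {\em Levi-flat} if it carries a
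foliation by complex curves, the {\em Levi foliation}. In the real analytic
case, small pieces of such a hypersurface are zero sets of pluriharmonic
functions. Forstneri\v c \cite[Theorem 1.1]{F} discovered that this can fail
for a piece which is diffeomorphic to a ball and has Stein neighborhoods.
His piece is cut out by a thin ellipsoid, and he suggested that a round ball
should also be possible. We prove his theorem with a round ball and with a
hypersurface given by a single formula.

\begin{theorem}
\label{main}
Let $\alpha\in(2/3,1)$ be irrational, for instance $\alpha=1/\sqrt2$, and put
\begin{align*}
 B&=\{(z,w)\in\C^2\colon |z-1|^2+|w-1|^2<3/2\},\\
 M&=\{(xe^{i\theta},\,ye^{-i\alpha\theta})\colon
      (x,y)\in\R^2\setminus\{0\},\ |\theta|<\pi/2\}.
\end{align*}
Then $M$ is an embedded real analytic Levi-flat hypersurface, transverse to
the sphere $bB$, whose Levi foliation has trivial holonomy.
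The set $A=M\cap B$ has these properties:
\begin{itemize}
\item[(i)] Its closure $\overline A$ is diffeomorphic to the closed ball in
$\R^3$ and has a basis of Stein neighborhoods in $\C^2$.
\item[(ii)] The only real analytic functions on $A$ that are constant along
the Levi leaves are the constants.
\item[(iii)] If $v$ is pluriharmonic on a connected open set in $\C^2$
containing $A$, and $v|_A=0$, then $v\equiv0$.
\end{itemize}
\end{theorem}

The reason is easy to describe. Near the real point $(1,0)$ the leaves are
level sets of $z^\alpha w$, and near $(0,1)$ they are level sets of
$zw^{1/\alpha}$. Between these points the first function is an irrational
power of the second, and no nonconstant analytic first integral is compatible
with both.

The proof in \cite{F} glues two foliated planar domains along a flat
diffeomorphism, identifies the resulting surface analytically with $\R^2$,
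complexifies the foliation near $\R^2$, and chooses a sufficiently thin
generic ellipsoid. None of these steps is needed here. We do retain
Forstneri\v c's plan of starting from a planar foliation, which he credits to
\O vrelid, and his reduction of (iii) to (ii). As in \cite{F}, Stein
neighborhoods come from the flow of a transverse holomorphic vector field,
a method used by Bedford and Forn\ae ss \cite{BF}; in our case the field is
constant.

Helicoids of this kind are not new: they occur in Bryant's classification
of minimal Levi-flat hypersurfaces \cite[\S 3.2]{Br}. A compact Levi-flat
hypersurface with trivial holonomy and no pluriharmonic defining function was
found by Barrett \cite{Ba}. For positive results on asymptotically
pluriharmonic defining functions and Stein neighborhoods, see
Forstneri\v c and Laurent-Thi\'ebaut \cite{FL}.

\section{A linear saddle without analytic first integrals on a disc}
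The disc
\[
 D=B\cap\R^2=\{(x,y)\in\R^2\colon (x-1)^2+(y-1)^2<3/2\}
\]
meets both coordinate axes but misses the origin. Thus the saddle field
$x\partial_x-\alpha y\partial_y$ has no zeros in $D$, although both of its
invariant lines pass through $D$.

\begin{proposition}
\label{saddle}
If $\alpha>0$ is irrational, then every real analytic solution of
$xf_x=\alpha yf_y$ on $D$ is constant.
\end{proposition}

\begin{remark}
The idea of using the transition map $t\mapsto t^\alpha$ appears in the last
remark of \cite[\S 2]{F}, in connection with an example of Godbillon.
The analytic continuation below is also taken from \cite[\S 2]{F}.
Our observation is that the linear saddle already realizes this transition map
on a round disc.
\end{remark}

\begin{proof}[Proof of proposition \ref{saddle}]
The functions $g(t)=f(t,1)$ and $h(t)=f(1,t)$ are analytic on an interval
containing $[0,1]$. After subtracting a constant from $f$ we have $h(0)=0$.
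In the coordinates $(x,x^\alpha y)$ near $(1,1)$, the equation says that $f$
does not depend on the first coordinate. Hence
\begin{equation}
\label{local}
 f(x,y)=h(x^\alpha y)\quad\text{near }(1,1).
\end{equation}
In particular $g(t)=h(t^\alpha)$ for $t$ near $1$, and by the identity theorem
for all $t\in(0,1]$. If $h$ had a zero of finite order $n\ge1$ at $0$, we would
get $g(t)\sim c\,t^{n\alpha}$ as $t\downarrow0$, with $c\ne0$. This is
impossible, since $g$ is analytic at $0$ and $n\alpha$ is not an integer.
So $h\equiv0$. By \eqref{local}, $f$ vanishes near $(1,1)$, and therefore on $D$.
\end{proof}

\section{Proof of theorem \ref{main}}
Let $I=(-\pi/2,\pi/2)$ and
$\Phi(x,y,\theta)=(xe^{i\theta},ye^{-i\alpha\theta})$.
At each point of $M$ at least one of $\Re z$, $\Re w$ is nonzero, and
accordingly
\[
 \theta=\arctan\frac{\Im z}{\Re z}\qquad\text{or}\qquad
 \theta=-\frac1\alpha\arctan\frac{\Im w}{\Re w}.
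\]
Also $x=\Re(e^{-i\theta}z)$ and $y=\Re(e^{i\alpha\theta}w)$. These formulas
invert $\Phi$ analytically, so $\Phi$ is a real analytic embedding of
$(\R^2\setminus\{0\})\times I$ onto $M$. We use $(x,y,\theta)$ as coordinates
on $M$.

In these coordinates $M$ is foliated by the products $\gamma\times I$, where
$\gamma$ is an orbit of $x\partial_x-\alpha y\partial_y$ in
$\R^2\setminus\{0\}$. Each product is the injective image of the strip
$\R+iI$ under a holomorphic map
\[
 s+i\theta\ \longmapsto\ \Phi(xe^s,ye^{-\alpha s},\theta)
 =\bigl(xe^{s+i\theta},\,ye^{-\alpha(s+i\theta)}\bigr).
\]
Thus $M$ is Levi-flat. Its leaves are simply connected, so the holonomy is
trivial.

Next we determine the shape of $A$. For $\rho=|z-1|^2+|w-1|^2$ we have
\[
 \rho\circ\Phi=(x-\cos\theta)^2+(y-\cos\alpha\theta)^2+q(\theta),
 \qquad q(\theta)=\sin^2\theta+\sin^2\alpha\theta.
\]
The function $q$ is even, $q(0)=0$, $q''(0)>0$, and $q'>0$ on $(0,\pi/2)$.
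Hence $\tau(\theta)=\operatorname{sgn}(\theta)\sqrt{q(\theta)}$ is analytic
with $\tau'>0$ on $I$. Moreover, $q(\pi/2)>7/4$ because $\alpha>2/3$. It
follows that
\[
 (\xi,\eta,\tau)=(x-\cos\theta,\ y-\cos\alpha\theta,\ \tau(\theta))
\]
maps $\R^2\times I$ diffeomorphically onto a slab containing the ball
$\xi^2+\eta^2+\tau^2\le7/4$, and $\rho\circ\Phi=\xi^2+\eta^2+\tau^2$.
The deleted axis $x=y=0$, on which $\rho\circ\Phi=2$, stays outside this ball.
So $M\cap\{\rho\le7/4\}$ is compact, and in the new coordinates
$\overline A=M\cap\overline B$ is the round ball $\xi^2+\eta^2+\tau^2\le3/2$.
On its boundary $d(\rho|_M)\ne0$, so $M$ is transverse to $bB$.

To finish the proof of (i), we check that the constant vector
$\nu=(i,i\alpha)$ is transverse to $M$ along $\overline A$. The form
$\omega=\alpha w\,dz+z\,dw$ satisfies
\[
 \Phi^*\omega=e^{i(1-\alpha)\theta}(\alpha y\,dx+x\,dy),\qquad
 \omega(\nu)=i\alpha(z+w).
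\]
If $\nu$ were tangent to $M$, then $e^{-i(1-\alpha)\theta}(z+w)$ would be
purely imaginary. But on $\overline B$ we have $|z+w-2|\le\sqrt3$, whence
$z+w\ne0$ and $|\arg(z+w)|\le\pi/3$, while $|(1-\alpha)\theta|<\pi/6$.
So this number has positive real part.

By transversality and compactness there are an open neighborhood
$N\subset\subset M$ of $\overline A$ and a $\delta>0$ such that
$(p,t)\mapsto p+t\nu$ maps $N\times(-\delta,\delta)$ diffeomorphically onto an
open set $W\subset\C^2$. Regard $t$ as a function on $W$, and for
$0<\epsilon<\delta$ put
\[
 U_\epsilon=\{a\in W\colon -\epsilon<t(a)<\epsilon,\ \rho(a)<3/2+\epsilon\}.
\]
This neighborhood of $\overline A$ lies in the compact set
$(\overline N+[-\epsilon,\epsilon]\nu)\cap\{\rho\le3/2+\epsilon\}$, and these
compact sets decrease to $\overline A$ as $\epsilon\downarrow0$. Hence the
$U_\epsilon$ form a neighborhood basis, and $\overline{U_\epsilon}\subset W$
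for small $\epsilon$. The hypersurfaces $\{t=\pm\epsilon\}$ are translates of
$N$ and so are Levi-flat. Thus each of the three inequalities defining
$U_\epsilon$ describes a set which is locally pseudoconvex in $W$, and
$U_\epsilon$ is pseudoconvex near each of its boundary points. An open set in
$\C^2$ with this property is Stein \cite[\S 2.6 and Theorem 4.2.8]{H}.
This proves (i).

Let $u$ be real analytic on $A$ and constant along the leaves. Then
$u_\theta=0$ and $xu_x=\alpha yu_y$. By proposition \ref{saddle}, $u$ is
constant on $D=A\cap\{\theta=0\}$. Since $u_\theta=0$, it is constant on a
neighborhood of $D$ in $A$, and hence on the connected manifold $A$.
This proves (ii).

Finally, let $v$ be as in (iii); we may take it to be real valued. The form
$\partial v=v_z\,dz+v_w\,dw$ is holomorphic and closed. As $A$ is a ball, the
pullback of $\partial v$ to $A$ equals $du$ for a real analytic function
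$u\colon A\to\C$. Each leaf $L$ of $A$ is a complex curve on which $v$
vanishes, so $d(u|_L)=\partial(v|_L)=0$. By (ii), $du=0$. Restricting to
$D\subset A$ gives $v_z\,dx+v_w\,dy=0$, so the holomorphic functions $v_z$ and
$v_w$ vanish on an open subset of $\R^2$. They therefore vanish identically,
and $v$ is constant. Since $v|_A=0$, we obtain (iii), and theorem \ref{main}
is proved. \qed

\end{document}
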